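\documentclass[10pt,journal,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PY}{\mathcal{P}(\mathcal{Y})}
\newcommand{\PX}{\mathscr{P}(\mathscr{X})}
\newcommand{\A}{\mathscr{A}}
\newcommand{\RD}[3]{D_{#1}(#2\Vert #3)}
\newcommand{\CD}[2]{D_{\alpha}(W\Vert #1\,\vert\,#2)}
\newcommand{\AI}[1]{I_{\alpha}(#1;W)}
\newcommand{\CA}{C_{\alpha,W,\A}}
\newcommand{\qA}{q_{\alpha,W,\A}}
\newcommand{\tv}[1]{\lVert #1\rVert}
\newcommand{\EX}[2]{\mathbf{E}_{#1}\!\left[#2\right]}
\newcommand{\dd}{\mathrm{d}}

\title{The Augustin Center via a Midpoint Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and self-contained proof is given for Nakibo\u{g}lu's minimax theorem on the Augustin capacity.
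For every positive order, channel, and convex constraint set, the minimax identity is established;
when the capacity is finite, the Augustin center is shown to exist, to be unique, and to be the limit of the
Augustin means along every capacity-approaching sequence.
These assertions, and the existence of the Augustin mean itself, are deduced from one elementary
midpoint inequality for the R\'enyi divergence.
No fixed point characterization, compactness argument, or reduction to finite input sets is used.
The van Erven-Harremo\"es bound is recovered from a weighted form of the same construction.
\end{abstract}

\section{Introduction}\label{sec:intro}
The mutual information between the input and the output of a channel $W$ is the least average
Kullback-Leibler divergence from the measures $W(x)$ to a single output measure $q$.
The minimizer is the output distribution $q_{1,p}=\sum_x p(x)W(x)$, and the price of any other choice is known exactly:
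\begin{align}\label{eq:orderone}
\sum\nolimits_x p(x)\RD{1}{W(x)}{q}=I_1(p;W)+\RD{1}{q_{1,p}}{q}.
\end{align}
This identity underlies Kemperman's proof \cite{kemperman} that the Shannon capacity of an arbitrary channel
is a minimax value, attained at a unique output measure whenever it is finite.

If the R\'enyi divergence of order $\alpha$ takes the place of the Kullback-Leibler divergence, the least average
is the Augustin information \cite{augustin,csiszar95}.
Nakibo\u{g}lu \cite[Thm.~1]{nakiboglu} extended Kemperman's theorem to the Augustin information for all positive orders and all
convex constraint sets; this result is Theorem \ref{thm:main} below.
The obstacle is that for $\alpha\neq1$ there is no formula for the minimizer, and on a general output space there is
no evident reason for a minimizer to exist.
Earlier work overcomes this by constructing the minimizer, proving that it is a fixed point of a
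nonlinear operator, and deriving a substitute for \eqref{eq:orderone} from the fixed point equation.

We show that the theorem requires no description of the minimizer.
A suitable power mean of two probability measures $q_0$ and $q_1$ is at least as close to every
probability measure $w$ as $q_0$ and $q_1$ are on average, yet its total mass falls short of one by at least a constant
times $\tv{q_0-q_1}^2$.
Normalizing it therefore gains that amount, for all $w$ at once.
With this gain in hand, both the mean and the center are obtained as limits of Cauchy sequences.

We fix the notation in \S\ref{sec:notation} and the model in \S\ref{sec:model}, and compare
our argument with the earlier ones in \S\ref{sec:previous}.
The complete proof of Theorem \ref{thm:main} consists of Appendices \ref{app:divergence}, \ref{app:information},
and \ref{app:capacity}.

\subsection{Notational Conventions}\label{sec:notation}
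We write $\PX$ for the finitely supported probability mass functions on a set $\mathscr{X}$ and $\PY$ for the
probability measures on a measurable space $(\mathscr{Y},\mathcal{Y})$.
The total variation norm is $\tv{\mu}=\int|\frac{\dd\mu}{\dd\nu}|\,\dd\nu$, for any $\nu$ dominating $\mu$.
All limits of measures are taken in this norm, for which $\PY$ is complete \cite[Thm.~4.6.1]{bogachev}.
Expectation under $w$ is denoted by $\mathbf{E}_w$, and $a\wedge b$ is the smaller of $a$ and $b$.
We set $\ln 0=-\infty$, $\ln\infty=\infty$, and $0^{-r}=\infty$ for $r>0$.
An order $\alpha\in(0,\infty)$ is fixed throughout, together with the constants
\begin{align}\label{eq:constants}
s&\triangleq\begin{cases}1-\alpha&\alpha\in(0,1)\\ 1/2&\alpha\in[1,\infty)\end{cases},
&
c&\triangleq\frac{s(1-s)}{8}>0.
\end{align}

\subsection{Channel Model}\label{sec:model}
A \emph{channel} is any map $W:\mathscr{X}\to\PY$, and a \emph{constraint set} is any non-empty $\A\subset\PX$.
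Nothing is assumed about the input set or the output space. In particular, the measures $W(x)$ need not have a common
dominating $\sigma$-finite measure, and $\A$ need not be closed.

\subsection{Previous Work and Main Contributions}\label{sec:previous}
Augustin \cite[Lemma 34.7]{augustin} treated Theorem \ref{thm:main} for orders in $(0,1]$ and cost constraints.
Unconstrained versions for finite output sets are due to Csisz\'ar \cite[Prop.~1]{csiszar95} and to van Erven and
Harremo\"es \cite[Thm.~34]{erven}. The general statement is from \cite{nakiboglu}.
Our contribution is the proof, whose parts relate to earlier work as follows.

\begin{enumerate}[{\bf I.}]
\item In \cite[Lemma 13]{nakiboglu} the Augustin mean is constructed by iterating the Augustin operator when $\alpha<1$,
and by a weak compactness argument over auxiliary channels when $\alpha>1$.
The closest work to ours is the shorter construction of Cheng and Nakibo\u{g}lu \cite{cheng}.
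They observed that the R\'enyi divergence is convex in a suitable root of the density of its second argument, and they applied the
Banach-Saks property in the corresponding space $L^{\tau}$.
The use of such roots is their idea, and the first step in the proof of Lemma \ref{lem:midpoint} is a form of their
convexity lemma. What we add is the estimate of the mass lost by the power mean, which turns convexity
into strong convexity. Every minimizing sequence is then a Cauchy sequence, and the Banach-Saks property is not needed.

\item The minimax theorem needs more than the existence of the mean: it needs a lower bound on the price of using
another output measure. In both \cite{nakiboglu} and \cite{cheng} this bound is derived from the fixed point property,
which \cite{cheng} proves with a family of tilted Augustin operators, and it is converted into a total variation bound by Pinsker's inequality
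for the R\'enyi divergence. Here the total variation bound \eqref{eq:growth} is an immediate consequence of the inequality
that gives existence.

\item The proof in \cite{nakiboglu} follows Kemperman in first solving the problem for finite input sets, where an optimal
input distribution exists, and then passing to a limit along growing finite subsets of $\mathscr{X}$.
We work with nearly optimal input distributions from the start, so that a single stage suffices.
The technique for this is classical at order one. Obtaining Cauchy sequences from a parallelogram law is
Csisz\'ar's method for $I$-projections \cite{csiszar75}. Perturbing a nearly optimal distribution with a vanishing weight
goes back to Tops{\o}e's treatment of maximum entropy \cite{topsoe}; an exact optimizer is perturbed in the same way in
\cite[Lemma 19]{nakiboglu}.

\item Lemma \ref{lem:EHB} gives the van Erven-Harremo\"es bound of \cite[Lemma 21]{nakiboglu}, again without the fixed point
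property. Its proof differentiates along normalized power means, as van Erven and Harremo\"es do in the
first argument of the divergence to prove their Pythagorean inequality \cite[Thm.~14]{erven}.
Kumar and Sason \cite{kumar} use the same mixtures to prove the existence of R\'enyi projections.
\end{enumerate}
No result of these works is used in the proof of Theorem \ref{thm:main} or of the lemmas.

\section{Preliminaries}\label{sec:preliminaries}
\subsection{The R\'enyi Divergence}
Let $w\in\PY$ and let $q$ be a non-zero finite measure. The \emph{likelihood ratio} $\ell_q$ is the density, with respect to $w$,
of the $w$-absolutely continuous part of $q$. Thus $\ell_q=\frac{\dd q}{\dd\nu}\big/\frac{\dd w}{\dd\nu}$ holds $w$-a.s.\ for any finite $\nu$
dominating $w$ and $q$, and $\EX{w}{\ell_q}\le\tv{q}$.
In terms of $\ell_q$, the usual definition of the R\'enyi divergence reads as follows.

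\begin{definition}
\emph{The order $\alpha$ R\'enyi divergence} of $w$ from $q$ is
\begin{align}\label{eq:divergence}
\RD{\alpha}{w}{q}\triangleq
\begin{cases}
\frac{1}{\alpha-1}\ln\EX{w}{\ell_q^{1-\alpha}}&\alpha\neq1\\[2pt]
\EX{w}{-\ln\ell_q}&\alpha=1
\end{cases}.
\end{align}
\end{definition}

By Jensen's inequality $\RD{\alpha}{w}{q}\ge-\ln\tv{q}$, so the divergence between probability measures lies in $[0,\infty]$.
It is evident from \eqref{eq:divergence} that $\RD{\alpha}{w}{q}$ does not increase when $q$ is replaced by a larger measure, and that
\begin{align}\label{eq:scaling}
\RD{\alpha}{w}{\gamma q}&=\RD{\alpha}{w}{q}-\ln\gamma&&\forall\gamma>0.
\end{align}
The next lemma is a well-known special case of \cite[Thm.~15]{erven}; we include its short proof.

\begin{lemma}\label{lem:lsc}
If $w,q,q_n\in\PY$ and $\tv{q_n-q}\to0$, then $\RD{\alpha}{w}{q}\le\liminf_{n\to\infty}\RD{\alpha}{w}{q_n}$.
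\end{lemma}

\subsection{The Midpoint Inequality}
\begin{lemma}\label{lem:midpoint}
For any $q_0,q_1\in\PY$ there exists a $\bar q\in\PY$ such that
\begin{align}\label{eq:midpoint}
\RD{\alpha}{w}{\bar q}+c\tv{q_0-q_1}^2&\le\tfrac12\RD{\alpha}{w}{q_0}+\tfrac12\RD{\alpha}{w}{q_1}&&\forall w\in\PY.
\end{align}
\end{lemma}

The measure $\bar q$ is the normalized power mean of $q_0$ and $q_1$ with exponent $s$.
Neither $\bar q$ nor $c$ depends on $w$, so \eqref{eq:midpoint} can be averaged over the inputs of any channel.
Lemmas \ref{lem:lsc} and \ref{lem:midpoint} are proved in Appendix \ref{app:divergence}.

\section{The Augustin Information}\label{sec:information}
\begin{definition}
For a channel $W$, $p\in\PX$, and $q\in\PY$, \emph{the conditional R\'enyi divergence} and \emph{the Augustin information} of order $\alpha$ are
\begin{align*}
\CD{q}{p}&\triangleq\sum\nolimits_{x:p(x)>0}p(x)\RD{\alpha}{W(x)}{q},
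&
\AI{p}&\triangleq\inf\nolimits_{q\in\PY}\CD{q}{p}.
\end{align*}
\end{definition}

Observe that $\CD{q}{p}$ is affine in $p$ and, by Lemma \ref{lem:lsc}, lower semicontinuous in $q$.

\begin{lemma}\label{lem:mean}
For any channel $W$ and $p\in\PX$, the information $\AI{p}$ is finite and the infimum defining it is attained at exactly one
$q_{\alpha,p}\in\PY$, called the order $\alpha$ Augustin mean for $p$. Furthermore,
\begin{align}\label{eq:growth}
\CD{q}{p}&\ge\AI{p}+2c\tv{q-q_{\alpha,p}}^2&&\forall q\in\PY.
\end{align}
\end{lemma}

Inequality \eqref{eq:growth} is our substitute for \eqref{eq:orderone}. Lemma \ref{lem:mean} is proved in Appendix \ref{app:information}.

\section{The Augustin Capacity}\label{sec:capacity}
\subsection{Existence of a Unique Augustin Center}
\begin{definition}
\emph{The order $\alpha$ Augustin capacity} of $W$ under the constraint set $\A$ is $\CA\triangleq\sup_{p\in\A}\AI{p}$.
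A sequence $\{p_n\}\subset\A$ is \emph{capacity-approaching} if $\AI{p_n}\to\CA$.
\end{definition}

\begin{theorem}[{Nakibo\u{g}lu \cite[Thm.~1]{nakiboglu}}]\label{thm:main}
Let $\alpha\in(0,\infty)$, let $W:\mathscr{X}\to\PY$ be a channel, and let $\A\subset\PX$ be a convex constraint set. Then
\begin{align}\label{eq:minimax}
\sup\nolimits_{p\in\A}\inf\nolimits_{q\in\PY}\CD{q}{p}=\inf\nolimits_{q\in\PY}\sup\nolimits_{p\in\A}\CD{q}{p}.
\end{align}
If $\CA<\infty$, then exactly one $\qA\in\PY$, called the order $\alpha$ Augustin center, satisfies
\begin{align}\label{eq:center}
\sup\nolimits_{p\in\A}\CD{\qA}{p}=\CA.
\end{align}
In this case, for every capacity-approaching sequence $\{p_n\}$ the Augustin means $\{q_{\alpha,p_n}\}$ form a Cauchy sequence in
total variation, and their limit is $\qA$.
\end{theorem}

The proof, given in Appendix \ref{app:capacity}, uses the convexity of $\A$ twice.
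Mixing two nearly optimal input distributions with equal weights shows that their means are close, which produces the center.
Mixing a nearly optimal input distribution with a small amount of an arbitrary $p\in\A$ then shows that $\CD{\qA}{p}\le\CA$.

\subsection{The van Erven-Harremo\"es Bound}
Theorem \ref{thm:main} needs only the positivity of the constant in \eqref{eq:growth}.
Once a minimizer is known to exist, however, power means with unequal weights give a bound in terms of a divergence.

\begin{lemma}\label{lem:EHB}
For a channel $W$ and a constraint set $\A$, let $F(q)\triangleq\sup_{p\in\A}\CD{q}{p}$.
If $q_*$ minimizes $F$ on $\PY$ and $F(q_*)<\infty$, then
\begin{align}\label{eq:EHB}
F(q)&\ge F(q_*)+\RD{\alpha\wedge1}{q_*}{q}&&\forall q\in\PY.
\end{align}
\end{lemma}

Since $F\ge\CA$ everywhere, any measure satisfying \eqref{eq:center} minimizes $F$. Hence, when the capacity is finite,
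\begin{align*}
\sup\nolimits_{p\in\A}\CD{q}{p}&\ge\CA+\RD{\alpha\wedge1}{\qA}{q}&&\forall q\in\PY,
\end{align*}
which is \cite[Lemma 21]{nakiboglu}. The choice $\A=\{p\}$ gives the lower bounds on $\CD{q}{p}-\AI{p}$ in \cite[Lemma 13]{nakiboglu}.
Lemma \ref{lem:EHB} is proved in Appendix \ref{app:EHB} and plays no role in the proof of Theorem \ref{thm:main}.

\section{Discussion}\label{sec:discussion}
The proof of Theorem \ref{thm:main} uses three facts about $\CD{q}{p}$: it is affine in $p$, it is lower semicontinuous in $q$,
and it has a finite minimum in $q$ around which \eqref{eq:growth} holds. Two extensions follow without further work.

First, these facts survive the subtraction of a Lagrangian term $\lambda\cdot\EX{p}{\rho}$, where $\rho$ is a cost function on $\mathscr{X}$,
because this term is finite, affine in $p$, and independent of $q$.
With $\A=\PX$, the same proof thus yields the minimax theorem for the Augustin-Legendre capacity \cite[Thm.~2]{nakiboglu}.

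Second, suppose that $\mathscr{X}$ is a measurable space on which $x\mapsto\RD{\alpha}{W(x)}{q}$ is measurable for each $q\in\PY$,
and define $\CD{q}{p}$ as an integral for an arbitrary probability measure $p$.
Lower semicontinuity is preserved by Fatou's lemma, and \eqref{eq:midpoint} can be integrated.
Hence Lemma \ref{lem:mean} holds whenever $\AI{p}<\infty$, which recovers the existence result of \cite{cheng} for finite orders,
and Theorem \ref{thm:main} holds for every non-empty convex set of input probability measures.

We have not reproved the fixed point characterization of the Augustin mean or the upper bounds on $\CD{q}{p}-\AI{p}$
given in \cite{nakiboglu,cheng}. They are useful for identifying and computing the mean, but they are not part of
Theorem \ref{thm:main} and are not needed to prove it.

\appendices
\section{Proofs of Lemmas on the R\'enyi Divergence}\label{app:divergence}
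\begin{proof}[Proof of Lemma \ref{lem:lsc}]
We have $\EX{w}{|\ell_{q_n}-\ell_q|}\le\tv{q_n-q}\to0$.
Pass to a subsequence along which $\RD{\alpha}{w}{q_n}$ tends to its lower limit and $\ell_{q_n}\to\ell_q$ holds $w$-a.s.
Let $g(u)$ be $1+u-u^{1-\alpha}$, $u-\ln u$, or $u^{1-\alpha}$, according as $\alpha<1$, $\alpha=1$, or $\alpha>1$.
Then $g:[0,\infty)\to[0,\infty]$ is continuous, so $\EX{w}{g(\ell_q)}\le\liminf\EX{w}{g(\ell_{q_n})}$ by Fatou's lemma.
Since $\EX{w}{\ell_{q_n}}\to\EX{w}{\ell_q}$, the claim follows from \eqref{eq:divergence} in each case.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:midpoint}]
Let $\nu=\frac12(q_0+q_1)$. The $\nu$-densities of $q_0$ and $q_1$ can be written as $1-z$ and $1+z$ for a measurable
$z:\mathscr{Y}\to[-1,1]$. Define the non-zero finite measure $\mu$ by
\begin{align*}
\frac{\dd\mu}{\dd\nu}\triangleq\left[\frac{(1-z)^s+(1+z)^s}{2}\right]^{1/s}.
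\end{align*}
\begin{enumerate}[(i)]
\item \emph{$\RD{\alpha}{w}{\mu}\le\frac12\RD{\alpha}{w}{q_0}+\frac12\RD{\alpha}{w}{q_1}$ for all $w\in\PY$:}
Multiplying the three $\nu$-densities by $\ell_\nu$ shows that $\ell_\mu^s=\frac12(\ell_{q_0}^s+\ell_{q_1}^s)$ holds $w$-a.s.
If $\alpha<1$, then $s=1-\alpha$, and the arithmetic-geometric mean inequality gives
\begin{align*}
\EX{w}{\ell_\mu^{1-\alpha}}=\tfrac12\EX{w}{\ell_{q_0}^{1-\alpha}}+\tfrac12\EX{w}{\ell_{q_1}^{1-\alpha}}
\ge\sqrt{\EX{w}{\ell_{q_0}^{1-\alpha}}\EX{w}{\ell_{q_1}^{1-\alpha}}}.
\end{align*}
Taking logarithms and dividing by $\alpha-1<0$ proves the claim.
If $\alpha\ge1$, the same inequality applied pointwise gives $\ell_\mu\ge\sqrt{\ell_{q_0}\ell_{q_1}}$.
For $\alpha=1$ the claim follows by taking logarithms and expectations.
For $\alpha>1$ it follows from the Cauchy-Schwarz inequality:
\begin{align*}
\EX{w}{\ell_\mu^{1-\alpha}}\le\EX{w}{\sqrt{\ell_{q_0}^{1-\alpha}\ell_{q_1}^{1-\alpha}}}
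\le\sqrt{\EX{w}{\ell_{q_0}^{1-\alpha}}\EX{w}{\ell_{q_1}^{1-\alpha}}}.
\end{align*}

\item \emph{$\tv{\mu}\le1-c\tv{q_0-q_1}^2$:}
Since $s\in(0,1)$, we have $\binom{s}{2k}<0$ for all $k\ge1$. The binomial series, which converges on $[-1,1]$, therefore gives
\begin{align*}
\frac{(1-z)^s+(1+z)^s}{2}=1+\sum\nolimits_{k\ge1}\binom{s}{2k}z^{2k}\le1-\frac{s(1-s)}{2}z^2=1-4cz^2.
\end{align*}
The left side lies in $[0,1]$, so raising it to the power $1/s>1$ does not increase it. Thus
\begin{align*}
\tv{\mu}\le1-4c\,\EX{\nu}{z^2}\le1-4c\,(\EX{\nu}{|z|})^2=1-c\tv{q_0-q_1}^2.
\end{align*}
\end{enumerate}
Let $\bar q=\mu/\tv{\mu}$. By \eqref{eq:scaling},
$\RD{\alpha}{w}{\bar q}=\RD{\alpha}{w}{\mu}+\ln\tv{\mu}\le\RD{\alpha}{w}{\mu}+\tv{\mu}-1$.
Now \eqref{eq:midpoint} follows from (i) and (ii).
\end{proof}

\section{Proof of the Lemma on the Augustin Information}\label{app:information}
\begin{proof}[Proof of Lemma \ref{lem:mean}]
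The measure $q_{1,p}=\sum_xp(x)W(x)$ satisfies $q_{1,p}\ge p(x)W(x)$, so $\RD{\alpha}{W(x)}{q_{1,p}}\le-\ln p(x)$ by \eqref{eq:scaling}.
Hence $0\le\AI{p}<\infty$.
Put $w=W(x)$ in \eqref{eq:midpoint}, average over $p$, and use $\CD{\bar q}{p}\ge\AI{p}$ to get
\begin{align}\label{eq:parallelogram}
\AI{p}+c\tv{q_0-q_1}^2&\le\tfrac12\CD{q_0}{p}+\tfrac12\CD{q_1}{p}&&\forall q_0,q_1\in\PY.
\end{align}
Thus any sequence $\{q_n\}$ with $\CD{q_n}{p}\to\AI{p}$ is a Cauchy sequence.
Its limit $q_{\alpha,p}\in\PY$ attains the infimum by Lemma \ref{lem:lsc}.
Setting $q_0=q_{\alpha,p}$ and $q_1=q$ in \eqref{eq:parallelogram} gives \eqref{eq:growth}, which implies uniqueness.
\end{proof}

\section{Proof of the Theorem on the Augustin Capacity}\label{app:capacity}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $C$ for $\CA$, the left side of \eqref{eq:minimax}. The right side is at least $C$ by the max-min inequality.
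This settles the case $C=\infty$, and it shows that \eqref{eq:center} implies \eqref{eq:minimax}. Assume from now on that $C<\infty$.
\begin{enumerate}[(i)]
\item \emph{The means along all capacity-approaching sequences converge to one and the same $q_*\in\PY$:}
For $p,p'\in\A$ let $r=\frac12(p+p')\in\A$. By \eqref{eq:growth} and the triangle inequality,
\begin{align*}
2C\ge2\AI{r}&=\CD{q_{\alpha,r}}{p}+\CD{q_{\alpha,r}}{p'}\\
&\ge\AI{p}+\AI{p'}+2c\tv{q_{\alpha,r}-q_{\alpha,p}}^2+2c\tv{q_{\alpha,r}-q_{\alpha,p'}}^2\\
&\ge\AI{p}+\AI{p'}+c\tv{q_{\alpha,p}-q_{\alpha,p'}}^2.
\end{align*}
Applied to two terms of one capacity-approaching sequence, this shows that its means form a Cauchy sequence.
Applied to terms of two such sequences, it shows that the limits coincide.

\item \emph{$q_*$ satisfies \eqref{eq:center}:}
Fix $p\in\A$. For $n\ge2$ choose $p_n\in\A$ with $\AI{p_n}\ge C-\frac{1}{n^2}$, and let $r_n=(1-\frac1n)p_n+\frac1np\in\A$. Then
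\begin{align}
C\ge\AI{r_n}&=(1-\tfrac1n)\CD{q_{\alpha,r_n}}{p_n}+\tfrac1n\CD{q_{\alpha,r_n}}{p}\notag\\
&\ge(1-\tfrac1n)(C-\tfrac{1}{n^2})+\tfrac1n\CD{q_{\alpha,r_n}}{p}.\label{eq:perturbation}
\end{align}
As $\CD{q_{\alpha,r_n}}{p}\ge\AI{p}$, we see from \eqref{eq:perturbation} that $\{r_n\}$ is capacity-approaching,
so $q_{\alpha,r_n}\to q_*$ by (i).
Rearranging \eqref{eq:perturbation} gives $\CD{q_{\alpha,r_n}}{p}\le C+\frac1n$.
Hence $\CD{q_*}{p}\le C$ by Lemma \ref{lem:lsc}.
This holds for every $p\in\A$, and $\sup_{p\in\A}\CD{q_*}{p}\ge C$ by the definition of $C$.

\item \emph{No other measure satisfies \eqref{eq:center}:}
If $\sup_{p\in\A}\CD{q}{p}=C$ and $\{p_n\}$ is capacity-approaching, then \eqref{eq:growth} gives
$2c\tv{q-q_{\alpha,p_n}}^2\le C-\AI{p_n}\to0$. Thus $q=q_*$ by (i).\qedhere
\end{enumerate}
\end{proof}

\section{Proof of the van Erven-Harremo\"es Bound}\label{app:EHB}
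\begin{proof}[Proof of Lemma \ref{lem:EHB}]
We may assume that $F(q)<\infty$. Suppose that $t\in(0,1)$, $\kappa\in\mathbb{R}$, and a non-zero finite measure $\mu_t$ satisfy
\begin{align}\label{eq:weighted}
\RD{\alpha}{w}{\mu_t}&\le(1-t)\RD{\alpha}{w}{q_*}+t\RD{\alpha}{w}{q}-t\kappa&&\forall w\in\PY.
\end{align}
Then $F(q_*)\le F(\mu_t/\tv{\mu_t})\le(1-t)F(q_*)+tF(q)-t\kappa+\ln\tv{\mu_t}$ by \eqref{eq:scaling}. Since $\ln u\le u-1$, we get
\begin{align}\label{eq:slope}
F(q)-F(q_*)\ge\kappa+\frac{1-\tv{\mu_t}}{t}.
\end{align}
Let $a$ and $b$ be the densities of $q_*$ and $q$ with respect to $\nu=q_*+q$.
\begin{itemize}
\item \emph{$\alpha\in[1,\infty)$:} Let $\mu_t$ have the density $a^{1-t}b^t$.
It is non-zero, because the finiteness of $F(q_*)$ and $F(q)$ forces some $W(x)$ to be absolutely continuous in both $q_*$ and $q$.
We have $\ell_{\mu_t}=\ell_{q_*}^{1-t}\ell_q^t$, so \eqref{eq:weighted} holds with $\kappa=0$:
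with equality for $\alpha=1$, and by H\"older's inequality for $\alpha>1$.
As $t\downarrow0$, the function $(1-(b/a)^t)/t$ increases to $-\ln(b/a)$, and it is bounded below by the $q_*$-integrable function $1-b/a$.
By monotone convergence,
\begin{align*}
\frac{1-\tv{\mu_t}}{t}=\EX{q_*}{\frac{1-(b/a)^t}{t}}\longrightarrow\RD{1}{q_*}{q},
\end{align*}
and \eqref{eq:EHB} follows from \eqref{eq:slope}.

\item \emph{$\alpha\in(0,1)$:} Recall that $s=1-\alpha$. Fix $\gamma>0$ and let $\mu_t$ have the density
$m_t=[(1-t)a^s+t\gamma b^s]^{1/s}$. By the weighted arithmetic-geometric mean inequality,
\begin{align*}
\EX{w}{\ell_{\mu_t}^s}=(1-t)\EX{w}{\ell_{q_*}^s}+t\gamma\EX{w}{\ell_q^s}
\ge\gamma^t\left(\EX{w}{\ell_{q_*}^s}\right)^{1-t}\left(\EX{w}{\ell_q^s}\right)^{t},
\end{align*}
so \eqref{eq:weighted} holds with $\kappa=\frac1s\ln\gamma$.
Since $m_t$ is convex in $t\in[0,1]$, the quotient $(m_0-m_t)/t$ is bounded below by the $\nu$-integrable function $m_0-m_1$
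and increases to $\frac1s(a-\gamma a^\alpha b^{1-\alpha})$ as $t\downarrow0$.
With $Q=\int a^\alpha b^{1-\alpha}\,\dd\nu$, monotone convergence in \eqref{eq:slope} gives
\begin{align*}
F(q)-F(q_*)\ge\tfrac1s\left(\ln\gamma+1-\gamma Q\right).
\end{align*}
The supremum of the right side over $\gamma>0$ is $-\frac1s\ln Q=\RD{\alpha}{q_*}{q}$.\qedhere
\end{itemize}
\end{proof}

\end{document}
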